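\documentclass[leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[lemma]{Remark}
\newtheorem{ex}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\title{\bf An elementary proof of uniqueness for piecewise constant anisotropic conductivities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Alessandrini, de Hoop and Gaburro that the local Neumann-to-Dirichlet map determines an anisotropic conductivity which is constant on each part of a known partition with non-flat interfaces. Equality of the data yields, at each interface, an inequality between compactly supported trial currents and trial potentials, and this inequality forces the two unknown matrices to agree. No Neumann kernel, boundary regularity theory or Runge approximation is used. The proof also covers Lipschitz interfaces with three different tangent hyperplanes.
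\end{abstract}

\section{Introduction}

This paper concerns the determination of the conductivity of a body $\Omega\subset\R^n$, $n\ge3$, from currents and voltages measured on a part $\Sigma$ of its boundary. The conductivity $\sigma$ is a field of symmetric positive definite matrices, the potential satisfies
\begin{equation}
\dv(\sigma\nabla u)=0\qquad\text{in }\Omega,
\end{equation}
and the measurements are encoded in the local Neumann-to-Dirichlet (N-D) map $\mathcal N_\sigma^\Sigma$.

The problem goes back to Calder\'on \cite{C}. For scalar conductivities and data on the whole boundary, uniqueness was proved in the piecewise analytic case by Kohn and Vogelius \cite{Ko-V3} and in the smooth case by Sylvester and Uhlmann \cite{Sy-U}. For matrices it fails, since, as Tartar observed (see \cite{Ko-V1}), a change of variables fixing the boundary does not affect the data. One may then seek uniqueness up to such changes of variables, as in \cite{L-U,La-U}, or restrict the class of conductivities.

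Alessandrini, de Hoop and Gaburro \cite{A-dH-G} proved uniqueness for matrices that are constant on each part of a known partition, provided each part can be reached from $\Sigma$ by crossing non-flat $C^{1,\alpha}$ surfaces. Their proof has three steps. The asymptotics of the Neumann kernel at a boundary point give the tangential part of the metric
\begin{equation}\label{metric}
g_\sigma=(\det\sigma)^{\frac1{n-2}}\sigma^{-1}.
\end{equation}
The variation of the tangent hyperplane then gives all of $g_\sigma$. Finally, singular solutions on an enlarged domain show that the N-D maps of the remaining part of the body agree, so that the argument can be repeated.

Later work follows the same scheme. Neumann kernels are used for unknown layers in \cite{A-dH-G-S} and for stability at the boundary in \cite{A-G-S}. C\^arstea, Honda and Nakamura \cite{Ca-H-N}, for elasticity, and C\^arstea \cite{Ca}, for polynomial pieces with flat faces, move the Dirichlet-to-Neumann map inwards by Ikehata's method \cite{I}, which rests on Runge approximation. In \cite{Ca} the boundary step is taken from Kang and Yun \cite{K-Y}.

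We prove the theorem of \cite{A-dH-G} without studying any solution near an interface and without constructing any interior boundary map. The idea is as follows. Let two conductivities have the same data, and suppose that they agree along a chain of subdomains leading to an interface. Let $A$ and $B$ be their values on the far side $Q^+$ of that interface. A source placed in the chain dissipates the same power for both conductivities. We bound this power from above by Thomson's principle for the first, and from below by Dirichlet's principle for the second. For a suitable source the contributions of the near side cancel exactly, and what remains is
\[
2\int_{Q^+}J\cdot\nabla v\le\int_{Q^+}\big(A^{-1}J\cdot J+B\nabla v\cdot\nabla v\big)
\]
for all smooth $J$ and $v$ supported near the interface with $\dv J=0$. This inequality involves neither the solutions nor the rest of the body. It passes to a tangent half space by dominated convergence, and there it can be tested on exponentials. Apart from the basic theory of $H^1$ on Lipschitz domains and the Lax--Milgram lemma, the only result used is the analyticity of weakly harmonic functions.

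Several ingredients are borrowed. The induction along a chain and the use of tangent hyperplanes come from \cite{A-dH-G}. That three normals suffice appears in \cite{A-G-S}, and the matrix identity \eqref{schur} appears in \cite{Ca}. Claim \ref{power} is a finite-energy form of the two-variable continuation argument of \cite{A-K,A-dH-G}; the same combination of continuation and symmetry is used in \cite{D-E-H-K-N}. The two variational principles were applied to impedance imaging in \cite{Ko-V4,Be-K}. Oscillating test functions are standard in boundary determination \cite{Ko-V2,Br,K-Y}, and the passage to a half space resembles the one in \cite{Ba-M}. What we believe to be new is the reduction of the theorem to the inequality above, obtained by one argument at the boundary and at the interior interfaces.

Section \ref{sec2} states the assumptions and the theorem. Section \ref{sec3} shows that the inequality, taken in both orders, implies $A=B$. Section \ref{sec4} derives the inequality from the data and completes the proof.

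\section{Main Result}\label{sec2}

\subsection{Notation and definitions}

We write $x=(x',x_n)\in\R^{n-1}\times\R$ and $\R^n_+=\{x_n>0\}$. The ball of radius $r$ about the origin of $\R^{n-1}$ is $B'_r$. The product $\xi\cdot\zeta=\sum_j\xi_j\zeta_j$ is bilinear, also for complex vectors. Functions are real valued except in the proof of Lemma \ref{half}, and positive definite matrices are understood to be real and symmetric.

\begin{definition}\label{interface}
Let $U^-,U^+\subset\R^n$ be disjoint open sets. An \emph{interface from $U^-$ to $U^+$} is the graph, in some Cartesian coordinates, of a Lipschitz function $\varphi:B'_r\to(-h,h)$ such that the two sides
\[
Q^\pm=\{x\in Q:\ \pm(x_n-\varphi(x'))>0\}
\]
of the cylinder $Q=B'_r\times(-h,h)$ satisfy $Q^\pm\subset U^\pm$. The interface is \emph{non-flat} if $\nabla\varphi$ takes at least three different values at points where $\varphi$ is differentiable.
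\end{definition}

\subsubsection{The Neumann-to-Dirichlet map}

Let $\Omega$ be a bounded Lipschitz domain and let $\sigma$ be a bounded, measurable, uniformly positive definite matrix field on $\Omega$. A \emph{source} is a bounded linear functional $f$ on $H^1(\Omega)$ with $f(1)=0$. By the Poincar\'e inequality and the Lax--Milgram lemma, it has a \emph{potential} $u_f\in H^1(\Omega)$, unique up to an additive constant, such that
\begin{equation}\label{weak}
\int_\Omega\sigma\nabla u_f\cdot\nabla\phi=f(\phi)\qquad\text{for all }\phi\in H^1(\Omega).
\end{equation}
The number $f(u_f)$ is the power dissipated by $f$. Since $\sigma$ is symmetric, any two sources satisfy
\begin{equation}\label{recip}
f(u_{\tilde f})=\tilde f(u_f).
\end{equation}

Let $\Sigma\subset\partial\Omega$ be relatively open, and let ${}_0H^{-1/2}(\Sigma)$ consist of those $\psi\in H^{-1/2}(\partial\Omega)$ which are supported in $\overline\Sigma$ and satisfy $\langle\psi,1\rangle=0$. We identify such a $\psi$ with the source $\phi\mapsto\langle\psi,\phi|_{\partial\Omega}\rangle$.

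\begin{definition}
The \emph{local N-D map} $\mathcal N^\Sigma_\sigma$ is given by
\[
\langle\tilde\psi,\mathcal N_\sigma^\Sigma\psi\rangle=\tilde\psi(u_\psi),\qquad \psi,\tilde\psi\in{}_0H^{-1/2}(\Sigma).
\]
\end{definition}

\subsection{The a-priori assumptions}\label{assumptions}

\subsubsection{Assumptions on the partition}

\begin{enumerate}
\item $\Omega\subset\R^n$, $n\ge3$, is a bounded Lipschitz domain, and $\Sigma$ is a relatively open subset of $\partial\Omega$.
\item $D_1,\dots,D_N$ are pairwise disjoint, connected, open subsets of $\Omega$ which cover it up to a null set. We put $D_0=\R^n\setminus\overline\Omega$.
\item There is a non-flat interface $\Sigma_1\subset\Sigma$ from $D_0$ to $D_1$.
\item For each $j\in\{2,\dots,N\}$ there is a chain $D_{j_1}=D_1,\dots,D_{j_K}=D_j$ with a non-flat interface $\Sigma_k\subset\Omega$ from $D_{j_{k-1}}$ to $D_{j_k}$ for each $k=2,\dots,K$.
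\end{enumerate}

\subsubsection{Assumption on the conductivity}

We consider conductivities
\begin{equation}\label{pc}
\sigma^{(i)}=\sum_{j=1}^N\sigma_j^{(i)}\chi_{D_j},\qquad i=1,2,
\end{equation}
where each $\sigma^{(i)}_j$ is a constant positive definite matrix.

\begin{theorem}\label{main}
Under assumptions 1--4, if $\sigma^{(1)}$ and $\sigma^{(2)}$ have the form \eqref{pc} and $\mathcal N^\Sigma_{\sigma^{(1)}}=\mathcal N^\Sigma_{\sigma^{(2)}}$, then $\sigma^{(1)}=\sigma^{(2)}$ in $\Omega$.
\end{theorem}

\begin{remark}
Theorem \ref{main} contains the main theorem of \cite{A-dH-G}. There the $D_j$ have Lipschitz boundaries, which are null sets, and each interface is the graph of a $C^{1,\alpha}$ function $\varphi\not\equiv0$ with $\varphi(0)=|\nabla\varphi(0)|=0$. (If the graph leaves its cylinder, replace the base by the largest concentric ball on which $|\varphi|<h$; there too $\varphi\not\equiv0$.) Thus $\nabla\varphi$ is continuous and non-constant on a ball, and takes infinitely many values. The further hypothesis of \cite{A-dH-G}, that the unions along a chain and their complements are Lipschitz domains, is not needed.
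\end{remark}

\section{The energy inequality}\label{sec3}

A \emph{trial pair} in an open set $Q\subset\R^n$ consists of $J\in C_c^\infty(Q;\R^n)$ with $\dv J=0$ and $v\in C_c^\infty(Q)$. For constant positive definite matrices $A,B$ and an open set $U$, we consider the inequality
\begin{equation}\label{ineq}
2\int_U J\cdot\nabla v\le\int_U\big(A^{-1}J\cdot J+B\nabla v\cdot\nabla v\big).
\end{equation}
We begin with the half space. Write
\[
A=\begin{pmatrix}A'&b\\ b^T&a\end{pmatrix},\qquad P_A=aA'-bb^T,
\]
where $A'$ has order $n-1$. The matrix $P_A/a$ is the Schur complement of $a$ in $A$, so $P_A$ is positive definite.

\begin{lemma}\label{half}
If \eqref{ineq} holds with $U=\R^n_+$ for all trial pairs in $\R^n$, then $P_A\le P_B$.
\end{lemma}

\begin{proof}
Fix $\xi\in\R^{n-1}\setminus\{0\}$. Put
\[
p_A=(P_A\xi\cdot\xi)^{1/2},\qquad \tau_A=\frac{p_A+i\,b\cdot\xi}{a},\qquad \zeta_A=(i\xi,-\tau_A),
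\]
and define $p_B,\tau_B,\zeta_B$ in the same way. Then $\re\tau_A>0$ and
\[
A\zeta_A\cdot e_n=-p_A,\qquad a\,A\zeta_A\cdot\zeta_A=(a\tau_A-i\,b\cdot\xi)^2-P_A\xi\cdot\xi=0.
\]
Since $\zeta_A+\bar\zeta_B=-(\tau_A+\bar\tau_B)e_n$, it follows that
\begin{equation}\label{cross}
A\zeta_A\cdot\bar\zeta_B=A\zeta_A\cdot(\zeta_A+\bar\zeta_B)=p_A(\tau_A+\bar\tau_B).
\end{equation}
It also follows that $W\zeta_A=A\zeta_A$ for the skew-symmetric matrix
\[
W=|\zeta_A|^{-2}\big((A\zeta_A)\bar\zeta_A^{\,T}-\bar\zeta_A(A\zeta_A)^T\big).
\]
Choose a real $\eta\in C_c^\infty(\R^n)$ with $\int\eta(x',0)^2dx'=1$, and for $t>0$ set
\[
J=W\nabla\big(\eta e^{t\zeta_A\cdot x}\big),\qquad v=\eta e^{t\zeta_B\cdot x}.
\]
We have $\dv J=0$, because $W$ is constant and skew-symmetric. Adding \eqref{ineq} for the real parts and for the imaginary parts gives
\begin{equation}\label{complex}
2\re\int_{\R^n_+}J\cdot\nabla\bar v\le\int_{\R^n_+}A^{-1}J\cdot\bar J+\int_{\R^n_+}B\nabla v\cdot\nabla\bar v.
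\end{equation}
Here $J=e^{t\zeta_A\cdot x}(t\eta A\zeta_A+W\nabla\eta)$ and $\nabla v=e^{t\zeta_B\cdot x}(t\eta\zeta_B+\nabla\eta)$. By the substitution $s=tx_n$, dominated convergence and \eqref{cross},
\[
\lim_{t\to\infty}\frac1t\int_{\R^n_+}J\cdot\nabla\bar v
=A\zeta_A\cdot\bar\zeta_B\int_0^\infty e^{-(\tau_A+\bar\tau_B)s}\,ds=p_A.
\]
The same computation, with \eqref{cross} applied to $(A,A)$ and to $(B,B)$, shows that the two integrals on the right of \eqref{complex}, divided by $t$, tend to $p_A$ and $p_B$. Hence $2p_A\le p_A+p_B$, that is, $P_A\xi\cdot\xi\le P_B\xi\cdot\xi$.
\end{proof}

\begin{lemma}\label{rigid}
Let $Q$ be the cylinder of a non-flat interface. Suppose that \eqref{ineq} holds with $U=Q^+$ for all trial pairs in $Q$, and that the same is true with $A$ and $B$ interchanged. Then $A=B$.
\end{lemma}

\begin{proof}
Take a point of the interface at which $\varphi$ is differentiable. Choose Cartesian coordinates centred there, with $e_n$ the normal pointing into $Q^+$. If $(J,v)$ is a trial pair in $\R^n$, then $(J(\cdot/\rho),\rho v(\cdot/\rho))$ is a trial pair in $Q$ for small $\rho>0$. Thus $(J,v)$ satisfies \eqref{ineq} with $U=\rho^{-1}Q^+$. By differentiability, the characteristic function of this set tends to that of $\R^n_+$ at every point with $x_n\ne0$ as $\rho\to0$. Dominated convergence gives \eqref{ineq} with $U=\R^n_+$. Lemma \ref{half}, applied in both orders, yields $P_A=P_B$.

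By block elimination, $\det A=a^{2-n}\det P_A$, and the upper left block of $A^{-1}$ of order $n-1$ is $aP_A^{-1}$. The corresponding block of the matrix $g_A$ defined by \eqref{metric} is therefore
\begin{equation}\label{schur}
g_A'=(\det P_A)^{\frac1{n-2}}P_A^{-1}.
\end{equation}
So the quadratic form $q(x)=(g_A-g_B)x\cdot x$, which does not depend on the choice of Cartesian axes, vanishes on the tangent hyperplane at our point.

By non-flatness, $q$ vanishes on three distinct hyperplanes $T_1,T_2,T_3$ through the origin. If $T_1=\ker\ell$, then $q=\ell m$ for a linear form $m$. This form vanishes on $T_2\setminus T_1$ and $T_3\setminus T_1$, hence on $T_2+T_3=\R^n$. Thus $g_A=g_B$. Since $A=(\det g_A)^{1/2}g_A^{-1}$, and likewise for $B$, we conclude that $A=B$.
\end{proof}

\section{Proof of the main result}\label{sec4}

Fix a chain as in Section \ref{assumptions}. After deleting loops and renumbering, it is $D_1,\dots,D_K$, and $\Sigma_l$ is an interface from $D_{l-1}$ to $D_l$ with cylinder $Q_l$, for $l=1,\dots,K$. We argue by induction. Let $0\le k<K$ and assume that
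\[
\sigma^{(1)}_l=\sigma^{(2)}_l=:\sigma_l\qquad\text{for }1\le l\le k.
\]
We must show that $\sigma^{(1)}_{k+1}=\sigma^{(2)}_{k+1}$. Put $D=D_1\cup\dots\cup D_k$, which is empty if $k=0$. For a source $f$, let $u_f^{(i)}$ be its potential for $\sigma^{(i)}$, and let $w_f=u_f^{(1)}-u_f^{(2)}$.

\begin{claim}\label{ucp}
For any source $f$, if $w_f$ is constant on $\Sigma_1$, then $\nabla w_f=0$ in $D$.
\end{claim}

\begin{proof}
Subtract the constant and extend $w_f$ by zero to $Q_1^-$. The resulting function $w$ is locally $H^1$ across $\Sigma_1$. Suppose that $1\le l\le k$ and that $w=0$ in $Q_l^-$, as is the case for $l=1$. The open set $V=Q_l\cup D_l$ is connected, and $\sigma^{(1)}=\sigma^{(2)}$ almost everywhere in $V\cap\Omega$. Also $\nabla w=0$ almost everywhere in $V\setminus D_l$. Hence, for $\phi\in C_c^\infty(V)$,
\[
\int_V\sigma_l\nabla w\cdot\nabla\phi
=\int_\Omega\big(\sigma^{(1)}\nabla u_f^{(1)}-\sigma^{(2)}\nabla u_f^{(2)}\big)\cdot\nabla\phi=f(\phi)-f(\phi)=0.
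\]
As $\sigma_l$ is constant, $w$ is weakly harmonic after a linear change of variables, and so it is analytic in $V$. It vanishes in $Q_l^-$, hence in all of $V$. In particular it vanishes in $D_l$, which contains $Q_{l+1}^-$. Repeating this for $l=1,\dots,k$ proves the claim.
\end{proof}

\begin{claim}\label{power}
We have $f(u_f^{(1)})=f(u_f^{(2)})$ for every source of the form
\begin{equation}\label{sources}
f(\phi)=\int_{\Sigma_1}\psi_0\,\phi\,dS+\int_DF\cdot\nabla\phi,
\end{equation}
where $\psi_0\in L^2(\Sigma_1)$ has mean zero and $F\in L^2(D;\R^n)$.
\end{claim}

\begin{proof}
Let $\psi,\tilde\psi\in L^2(\Sigma_1)$ have mean zero. Extended by zero, they belong to ${}_0H^{-1/2}(\Sigma)$, so equality of the N-D maps gives $\tilde\psi(w_\psi)=0$. Since $\tilde\psi$ is arbitrary, $w_\psi$ is constant on $\Sigma_1$. By Claim \ref{ucp} its gradient vanishes in $D$, and therefore $f(w_\psi)=0$.

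By \eqref{recip}, $\psi(w_f)=f(w_\psi)=0$. Since $\psi$ is arbitrary, $w_f$ is constant on $\Sigma_1$. By Claim \ref{ucp} again, its gradient vanishes in $D$, and therefore $f(w_f)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $Q=Q_{k+1}$, $A=\sigma^{(1)}_{k+1}$ and $B=\sigma^{(2)}_{k+1}$, and let $(J,v)$ be a trial pair in $Q$. Define a vector field $G$ on $\Omega$ and a source $f$ by
\[
G=\begin{cases}J&\text{in }Q^+,\\ \sigma_k\nabla v&\text{in }Q^-,\text{ if }k\ge1,\\ 0&\text{elsewhere},\end{cases}
\qquad f(\phi)=\int_\Omega G\cdot\nabla\phi.
\]
This source has the form \eqref{sources}. Indeed, if $k=0$, the divergence theorem gives $f(\phi)=\int_{\Sigma_1}(J\cdot\nu)\phi\,dS$, where $\nu$ is the outer normal, and $J\cdot\nu$ has mean zero because $f(1)=0$. If $k\ge1$, then $Q\subset\Omega$ and $\int_QJ\cdot\nabla\phi=0$, so that
\[
f(\phi)=\int_{Q^-}(\sigma_k\nabla v-J)\cdot\nabla\phi,\qquad Q^-\subset D.
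\]

Put $u_i=u_f^{(i)}$. Expanding the squares and using \eqref{weak}, we obtain the principles of Dirichlet and Thomson:
\begin{align*}
0&\le\int_\Omega\sigma^{(2)}\nabla(u_2-v)\cdot\nabla(u_2-v)
=f(u_2)-2f(v)+\int_\Omega\sigma^{(2)}\nabla v\cdot\nabla v,\\
0&\le\int_\Omega(\sigma^{(1)})^{-1}(G-\sigma^{(1)}\nabla u_1)\cdot(G-\sigma^{(1)}\nabla u_1)
=\int_\Omega(\sigma^{(1)})^{-1}G\cdot G-f(u_1).
\end{align*}
By Claim \ref{power}, $f(u_1)=f(u_2)$. Adding the two lines gives
\[
2\int_\Omega G\cdot\nabla v\le\int_\Omega\Big((\sigma^{(1)})^{-1}G\cdot G+\sigma^{(2)}\nabla v\cdot\nabla v\Big).
\]
The integrands vanish outside $Q$. If $k=0$, then $Q^-$ does not meet $\Omega$. If $k\ge1$, then $Q^-$ contributes $2\int_{Q^-}\sigma_k\nabla v\cdot\nabla v$ to each side. In both cases we are left with \eqref{ineq} for $U=Q^+$.

The hypotheses are symmetric in the two conductivities, so \eqref{ineq} also holds with $A$ and $B$ interchanged. Lemma \ref{rigid} gives $A=B$, which completes the induction. Every $D_j$, $1\le j\le N$, belongs to a chain, and the theorem follows.
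\end{proof}

We close with a special case of the half space example in \cite{A-dH-G}. It shows that Lemma \ref{rigid} fails for a flat interface.

\begin{ex}
Let $A=I$ and $B=\operatorname{diag}(s,\dots,s,s^{-1})$, with $s>0$ and $s\ne1$. For a trial pair $(J,v)$ in $\R^n$, put $\tilde v(x)=v(x',x_n/s)$. Since $v=\tilde v$ on $\{x_n=0\}$ and $\dv J=0$,
\[
2\int_{\R^n_+}J\cdot\nabla v=2\int_{\R^n_+}J\cdot\nabla\tilde v
\le\int_{\R^n_+}\big(|J|^2+|\nabla\tilde v|^2\big)
=\int_{\R^n_+}\big(|J|^2+B\nabla v\cdot\nabla v\big).
\]
Using $v(x',sx_n)$ instead gives the inequality with $A$ and $B$ interchanged. Both inequalities therefore hold on $\R^n_+$, although $A\ne B$.
\end{ex}

\end{document}
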